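\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Env}{\operatorname{Env}}
\newcommand{\ddt}{\frac{d}{dt}}

\title{Interior Estimates for Generalized Forchheimer Flows\\ by a Single Linear Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

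\begin{abstract}
We give a short proof of the interior estimates of Hoang and Kieu for generalized Forchheimer flows of slightly compressible fluids. These bound the pressure, its gradient and its time derivative in $L^\infty$, and its Hessian in $L^2$, for all time and for Forchheimer polynomials of any degree. The proof uses one energy inequality, one integration by parts, and Moser's iteration for a linear equation. The gradient is bounded first, directly by an $L^\alpha$-norm of the pressure, and the other bounds follow from it. The original exponents are recovered or improved, except that the small-time estimates based on one weighted embedding need a correction in a certain range of parameters. We give the correction and an example showing that one is needed.
\end{abstract}

\section{Introduction}

Forchheimer's laws describe flows in porous media that are too fast for Darcy's law. For a slightly compressible fluid in $\R^n$ they lead to a parabolic equation for the pressure $p$, whose diffusivity decays like $|\nabla p|^{-a}$ for some $a\in(0,1)$. This equation was studied in \cite{ABHI,HI,HIKS,HKP}. The maximum estimates in \cite{HKP} require $a<4/(n+2)$, which restricts the degree of the Forchheimer polynomial. Hoang and Kieu \cite{HK} removed the restriction. Their main result bounds $p$, $\nabla p$ and $p_t$ in $L^\infty$, and $\nabla^2p$ in $L^2$, on interior subdomains, in terms of the initial and boundary data. As $t\to\infty$ the bounds become independent of the initial data. The proof uses three De Giorgi iterations, a Ladyzhenskaya--Uraltseva iteration, three embedding lemmas, and uniform Gronwall-type estimates.

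The order of that proof is the usual one for singular equations of $p$-Laplace type with small exponent: a nonlinear iteration bounds the solution, and this bound is then used to estimate the gradient. See Choe \cite{Choe}, DiBenedetto \cite[Chapters V and VIII]{DiB}, and more recently \cite[Section 9]{BDGLS} and \cite{Tsu}. The shortest gradient estimate that we know in a setting covering the Forchheimer equation is Antonini's \cite{Ant}. It applies the linear theory on intrinsic cylinders, and it too starts from a bounded solution when $a\ge4/(n+2)$. Time derivatives of bounded solutions of the $p$-Laplace equation are estimated by further, separate arguments in \cite{LLYZ,KK}.

We reverse this order. The functions $p$, $\nabla p$ and $p_t$ all solve linear equations whose ellipticity ratio is at most $CL^a$, where $L$ is a bound for $1+|\nabla p|$. Moser's local maximum estimate therefore applies to all three, at the cost of a factor $L^{an/2}$. For the gradient this factor can be absorbed as soon as $\nabla p$ is controlled in $L^m$ for one exponent $m>an/2$. A single integration by parts gives such control from the $L^\alpha$-norm of $p$, with $m=\alpha(2-a)/2$. The condition $m>an/2$ is exactly the hypothesis $\alpha>an/(2-a)$ of \cite{HK}. Once $L$ is bounded, so are $p$ and $p_t$. No nonlinear or weighted embedding, intrinsic scaling, or uniform Gronwall estimate is needed.

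The tools are classical. The iteration is Moser's \cite{Moser}, its use for the gradient goes back to DiBenedetto and Friedman \cite{DF}, and absorption on nested cylinders is standard; see \cite{DiB,Ant}. Integration by parts against a \emph{bounded} solution appears in \cite{LSU,Choe,DiB,HKP,BDGLS}, where it is repeated to raise the integrability of the gradient step by step. The Hessian is treated as in \cite[Lemma 7.1]{HK}, with a different weight. Our contribution is to do the integration by parts once, against an $L^\alpha$ function, and so to reduce the whole theorem to one linear estimate.

We prove Theorems 4.1, 4.2, 5.4, 5.5, 5.7, 5.8, 6.2, 6.3 and 7.2 of \cite{HK} as printed or in stronger form, with one exception. The bound for $p_t$ at small times in \cite[Theorem 6.2]{HK} contains an auxiliary parameter $s_0<2$. We prove it as printed for every $s_0$ when $a\ge4/(n+2)$, and for every $a$ when $s_0$ is close to $2$. It is \emph{false} for some of the remaining values, as we show by an example, and we prove corrected versions for all values. The intermediate Theorem 5.6 and Proposition 6.1 of \cite{HK} need a similar correction for short time intervals, which we also give.

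Section \ref{sec:back} describes the equation. Section \ref{sec:data} collects the global integral estimates through which the data enter; these are known, and are reproved in the Appendix. Section \ref{sec:lin} contains the energy inequality and the iteration. The pressure and its gradient are estimated in Section \ref{sec:grad}, the time derivative in Section \ref{sec:pt}, and the Hessian in Section \ref{sec:hess}.

\section{Background}\label{sec:back}

Let $U\subset\R^n$, $n\ge2$, be a bounded domain with $C^2$ boundary $\Gamma$. The generalized Forchheimer law for the velocity $v$ is $g(|v|)v=-\nabla p$, where
\[
g(s)=a_0+a_1s^{\alpha_1}+\dots+a_Ns^{\alpha_N},\qquad 0<\alpha_1<\dots<\alpha_N,\quad a_j\ge0,\quad a_0,a_N>0 .
\]
Equivalently, $v=-K(|\nabla p|)\nabla p$, where $K(sg(s))=1/g(s)$. For slightly compressible fluids one arrives at the equation (see \cite{ABHI,HK})
\begin{equation}\label{eq}
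p_t=\nabla\cdot\big(K(|\nabla p|)\nabla p\big).
\end{equation}
Put $a=\alpha_N/(1+\alpha_N)$. Since $g(s)$ is comparable to $(1+s)^{\alpha_N}$ and $0\le sg'(s)\le\alpha_Ng(s)$, we have
\begin{equation}\label{K}
c(1+\xi)^{-a}\le K(\xi)\le C(1+\xi)^{-a},\qquad -aK(\xi)\le\xi K'(\xi)\le0 .
\end{equation}
Let $H(\xi)=\int_0^{\xi^2}K(\sqrt s)\,ds$ and
\[
w=(1+|\nabla p|^2)^{1/2}.
\]
By \eqref{K}, $K(\xi)\xi^2\le H(\xi)$, and $1+H(|\nabla p|)$ is comparable to $w^{2-a}$.

As in \cite{HK}, we fix an exponent $\alpha$ with
\begin{equation}\label{alpha}
\alpha\ge2,\qquad \alpha>\alpha_*=\frac{an}{2-a}.
\end{equation}
We abbreviate
\[
m=\frac{\alpha(2-a)}2,\qquad b=\frac{an}2,\qquad d=\frac{n+2}2 .
\]
Then \eqref{alpha} says that $m\ge2-a$ and $m>b$.

Apart from Sobolev's inequality, the only embedding we use is the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int_U|f|^{2\chi}\le C\int_U|\nabla f|^2\,\Big(\int_Uf^2\Big)^{2/n},\qquad \chi=1+\frac2n,\quad f\in W^{1,2}_0(U).
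\end{equation}

\textbf{Notation.} We write $\|\cdot\|_s$ for the norm of $L^s(U)$. Integrals without limits are taken over $U$, or over $U\times(0,t)$ if they are double. The positive constants $c$ and $C$ may depend on $n$, $g$, $U$, the subdomain $U'$ and the fixed exponents. They do not depend on the solution, the data, or the times $t$ and $\tau$.

\section{Estimates on the entire domain}\label{sec:data}

Let $p$ solve \eqref{eq} in $U\times(0,\infty)$, with $p(\cdot,0)=p_0$ and $p=\Psi$ on $\Gamma\times(0,\infty)$, where $\Psi$ is defined on $\bar U\times[0,\infty)$. Put $\bar p=p-\Psi$ and $\bar p_0=\bar p(\cdot,0)$.

The estimates are a priori estimates, under the standing hypothesis of \cite[Section 3]{HK} that $p$ and $\Psi$ are regular enough for the calculations. In the interior we use that $p$, $\nabla p$, $\nabla^2p$ and $p_t$ are continuous, and that \eqref{eq} may be differentiated once in the weak sense. This regularity is used only qualitatively.

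The boundary data are measured by
\begin{gather*}
A(\alpha,t)=\|\nabla\Psi(t)\|_m^{\alpha-a}+\|\Psi_t(t)\|_\alpha^{\frac{\alpha-a}{1-a}},\\
A(\alpha)=\limsup_{t\to\infty}A(\alpha,t),\qquad \beta(\alpha)=\limsup_{t\to\infty}[A'(\alpha,t)]^-,\\
G_1=\|\nabla\Psi\|_2^2+\|\Psi_t\|_{r_0}^{\frac{2-a}{1-a}}+\|\Psi_t\|_{r_0},\qquad G_2=\|\nabla\Psi_t\|_2^2+\|\Psi_t\|_2^2,
\end{gather*}
where $1/r_0=1+1/n-1/(2-a)$. When $\beta(\alpha)$ is used, $A(\alpha,\cdot)$ is assumed to be $C^1$. We denote by $\Env A(\alpha,\cdot)$ a continuous increasing majorant of $A(\alpha,\cdot)$.

The following facts are also the starting point of \cite{HK}, where they are quoted. A proof is in the Appendix.

\begin{theorem}[cf. \cite{HIKS}, Theorem 4.3, and \cite{HI}, Lemmas 3.1 and 3.3]\label{thm:global}
\leavevmode

{\rm(i)} For all $t\ge0$, $\|\bar p(t)\|_\alpha\le C\big(1+\|\bar p_0\|_\alpha+[\Env A(\alpha,t)]^{\frac1{\alpha-a}}\big)$.

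{\rm(ii)} If $A(\alpha)<\infty$, then $\|\bar p(t)\|_\alpha\le C\big(1+A(\alpha)^{\frac1{\alpha-a}}\big)$ for all large $t$.

{\rm(iii)} If $\beta(\alpha)<\infty$, then $\|\bar p(t)\|_\alpha\le C\big(1+\beta(\alpha)^{\frac1{\alpha-2a}}+A(\alpha,t)^{\frac1{\alpha-a}}\big)$ for all large $t$.

{\rm(iv)} For $t>0$,
\begin{align}
\ddt\int\bar p^2+c\int w^{2-a}&\le C(1+G_1),\label{en1}\\
\ddt\int H(|\nabla p|)&\le\int H(|\nabla p|)+CG_2.\label{en2}
\end{align}
\end{theorem}

For $0<\tau\le\min\{1,t\}$, all our interior bounds at time $t$ depend on only two quantities,
\[
R=1+\|p\|_{L^\alpha(U\times(t-\tau,t))},\qquad E=\int_{t-\tau}^t\int_Uw^{2-a}.
\]
To bound these by the data, we consider the four situations treated in \cite{HK}. Write $\psi(t)=\|\Psi\|_{L^\alpha(U\times(t-1,t))}$.

\medskip
\emph{Case I: $0<t<2$.} Let $\tau=t/2$ and
\begin{gather*}
\cD=1+\|\bar p_0\|_\alpha+[\Env A(\alpha,t)]^{\frac1{\alpha-a}}+\|\Psi\|_{L^\alpha(U\times(0,t))},\\
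\cE=1+\|\bar p_0\|_\alpha^2+\int_0^tG_1,\qquad \cF=1+\int H(|\nabla p_0|)+\int_0^tG_2 .
\end{gather*}

\emph{Case II: $t\ge1$.} Let $\cD=1+\|\bar p_0\|_\alpha+[\Env A(\alpha,t)]^{\frac1{\alpha-a}}+\psi(t)$.

\emph{Case III: $A(\alpha)<\infty$ and $t$ is large.} Let $\cD=1+A(\alpha)^{\frac1{\alpha-a}}+\limsup_{t\to\infty}\psi(t)$.

\emph{Case IV: $\beta(\alpha)<\infty$ and $t$ is large.} Let
\[
\cD=1+\beta(\alpha)^{\frac1{\alpha-2a}}+\Big(\int_{t-1}^tA(\alpha,\cdot)^{\frac\alpha{\alpha-a}}\Big)^{1/\alpha}+\psi(t).
\]

In Cases II--IV let $\tau=1/2$ and $\cE=\cF=\cD^2+\int_{t-1}^tG_1$. In Case III the last integral is replaced by its limit superior, so every bound in that case is also a bound for the limit superior of the left-hand side.

\begin{corollary}\label{cor:data}
In each of Cases I--IV,
\[
R\le C\cD,\qquad E\le C\cE,\qquad E\le C\tau\cF .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:global}(i)--(iii), the $L^\alpha$-norms of $\bar p$ and $\Psi$ are at most $C\cD$ on $U\times(0,t)$ in Case I, and on $U\times(t-1,t)$ in the other cases. This bounds $R$.

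In Case I, integrating \eqref{en1} over $(0,t)$ gives $E\le C\cE$. Gronwall's inequality for \eqref{en2} gives $\int w^{2-a}\le C\cF$ on $(0,t)$, and hence $E\le C\tau\cF$. In the other cases, choose $t'\in(t-1,t-1/2)$ with $\|\bar p(t')\|_2\le C\cD$ and integrate \eqref{en1} over $(t',t)$.
\end{proof}

The bounds in \cite{HK} are written as products, and they result from ours by the following substitutions. In Case I let
\begin{gather*}
\cP=1+\|\bar p_0\|_\alpha,\qquad \cB=\cD-\|\bar p_0\|_\alpha,\qquad \cH=1+\int H(|\nabla p_0|),\\
\cG=1+\int_0^tG_1,\qquad \cG_*=1+\int_0^t(G_1+G_2).
\end{gather*}
In the other cases let $\cG=1+\int_{t-1}^tG_1$, again with the limit superior in Case III. Then
\begin{equation}\label{subst}
\begin{aligned}
&\cD\le\cP\cB,\quad\cE\le\cP^2\cG,\quad\cF\le\cH\cG_*&&\text{in Case I},\\
&\cE=\cF\le\cD^\alpha\cG&&\text{in Cases II--IV}.
\end{aligned}
\end{equation}
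In several estimates \cite{HK} uses larger quantities than these: longer time windows, the supremum of $A(\alpha,\cdot)$ in Case IV, and additional terms with $\nabla\Psi_t$ and $\Psi_{tt}$.

\section{Interior estimates for the linearized equation}\label{sec:lin}

Fix $U'\Subset U$ and $0<\tau\le\min\{1,t\}$. For $1\le\rho\le4$ put
\[
U_\rho=\big\{x:\dist(x,U')<\tfrac\rho5\dist(U',\Gamma)\big\},\qquad Q_\rho=U_\rho\times\big(t-\tfrac\rho5\tau,\,t\big],\qquad L_\rho=\sup_{Q_\rho}w .
\]
For $\rho<\rho'$, a \emph{cut-off for $(\rho,\rho')$} is a Lipschitz function $\zeta:U\times(0,t]\to[0,1]$ that equals $1$ on $Q_\rho$, vanishes outside $Q_{\rho'}$, and satisfies
\[
|\nabla\zeta|\le\frac C{\rho'-\rho},\qquad |\zeta_t|+|\nabla\zeta|^2\le\frac C{(\rho'-\rho)^2\tau}.
\]

Let $u$ be any one of the scalar or vector functions
\[
p,\qquad p_t,\qquad \nabla p,\qquad (1,\nabla p).
\]
For the last of these, $|u|=w$ and $|\nabla u|=|\nabla^2p|$. The components of $u$ satisfy
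\begin{equation}\label{lin}
\partial_tu_j=\nabla\cdot(\M\nabla u_j),\qquad \M=\M^T,\qquad cw^{-a}I\le\M\le Cw^{-a}I .
\end{equation}
Indeed, for $u=p$ take $\M=K(|\nabla p|)I$. In the other cases differentiate \eqref{eq}, and let $\M$ be the Jacobian matrix of $y\mapsto K(|y|)y$ at $y=\nabla p$. Its eigenvalues are $K$ and $K+|y|K'$, which lie in $[(1-a)K,K]$ by \eqref{K}.

\begin{lemma}\label{lem:energy}
Let $s\ge2$, or let $s\ge2-a$ and $u=(1,\nabla p)$. Let $\eta\ge0$ be a Lipschitz function that vanishes outside $Q_4$. Then at almost every time
\begin{equation}\label{slice}
\int\eta^2|u|^{s-2}u\cdot u_t+c\int\eta^2w^{-a}|u|^{s-2}|\nabla u|^2\le C\int|\nabla\eta|^2|u|^s,
\end{equation}
and
\begin{equation}\label{energy}
\sup_{(0,t]}\int\eta^2|u|^s+\iint\eta^2w^{-a}|u|^{s-2}|\nabla u|^2\le Cs\iint\big(\eta|\eta_t|+|\nabla\eta|^2\big)|u|^s .
\end{equation}
The constants do not depend on $s$.
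\end{lemma}

\begin{proof}
Let $S^2=\sum_j\M\nabla u_j\cdot\nabla u_j$ and $S_0^2=\M\nabla|u|\cdot\nabla|u|$. Since $\nabla|u|=\sum_j(u_j/|u|)\nabla u_j$, we have $S_0\le S$. Testing \eqref{lin} with $\eta^2|u|^{s-2}u_j$ and summing over $j$ gives
\[
\int\eta^2|u|^{s-2}u\cdot u_t+\int\eta^2|u|^{s-2}\big(S^2+(s-2)S_0^2\big)=-2\int\eta|u|^{s-1}\M\nabla|u|\cdot\nabla\eta .
\]
Here $S^2+(s-2)S_0^2\ge(1-a)S^2$, and the right-hand side is at most $C\int\eta|u|^{s-1}S|\nabla\eta|$. Cauchy's inequality gives \eqref{slice}. The first term of \eqref{slice} equals $\frac1s\ddt\int\eta^2|u|^s-\frac2s\int\eta\eta_t|u|^s$, so integration in time gives \eqref{energy}.
\end{proof}

The next lemma is Moser's estimate, with its dependence on the ellipticity recorded. It is the only iteration in the paper.

\begin{lemma}\label{lem:moser}
For $s\ge2$ and $1\le\rho<\rho'\le4$,
\begin{equation}\label{moser}
\sup_{Q_\rho}|u|^s\le\frac{C\,L_{\rho'}^b}{(\rho'-\rho)^{2d}\,\tau^d}\iint_{Q_{\rho'}}|u|^s .
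\end{equation}
\end{lemma}

\begin{proof}
Put $B=(\rho'-\rho)^{-2}\tau^{-1}$ and, for $j\ge0$,
\[
\rho_j=\rho+2^{-j}(\rho'-\rho),\qquad q_j=s\chi^j,\qquad I_j=\iint_{Q_{\rho_j}}|u|^{q_j}.
\]
Let $\eta$ be a cut-off for $(\rho_{j+1},\rho_j)$ and let $f=\eta|u|^{q_j/2}$. Since $1\le L_{\rho'}^aw^{-a}$ on $Q_{\rho'}$, \eqref{energy} gives
\[
\sup_{(0,t]}\int f^2\le C^{j+1}BI_j,\qquad \iint|\nabla f|^2\le C^{j+1}L_{\rho'}^aBI_j .
\]
By \eqref{GN}, $I_{j+1}\le\iint f^{2\chi}\le C^{j+1}L_{\rho'}^aB^\chi I_j^\chi$. Therefore
\[
\|u\|_{L^{q_j}(Q_\rho)}^s\le I_j^{\chi^{-j}}\le I_0\prod_{i=1}^j\big(C^iL_{\rho'}^aB^\chi\big)^{\chi^{-i}} .
\]
Let $j\to\infty$, and use $\sum_{i\ge1}i\chi^{-i}<\infty$, $\sum_{i\ge1}\chi^{-i}=n/2$ and $\chi n/2=d$.
\end{proof}

\section{Interior estimates for the pressure and its gradient}\label{sec:grad}

From now on $L=L_2$.

\subsection{Local estimates}

We first pass from the $L^\alpha$-norm of the pressure to the $L^m$-norm of its gradient.

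\begin{lemma}\label{lem:parts}
We have $\displaystyle\iint_{Q_3}w^m\le C\tau^{-\alpha/2}R^\alpha$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a cut-off for $(3,4)$ and let $I=\iint\zeta^\alpha w^m$. Write $w^m=w^{m-2}+w^{m-2}\nabla p\cdot\nabla p$ and integrate by parts in $x$:
\[
I=\iint\zeta^\alpha w^{m-2}-\iint p\,\nabla\cdot(\zeta^\alpha w^{m-2}\nabla p)
\le C\iint(1+|p|)\big(\zeta^\alpha w^{m-2}|\nabla^2p|+\zeta^{\alpha-1}w^{m-1}\big).
\]
By the Cauchy--Schwarz inequality,
\[
I^2\le C\Big(\iint(1+|p|)^2\zeta^{\alpha-2}w^{m-2+a}\Big)\Big(\iint\zeta^{\alpha+2}w^{m-2-a}|\nabla^2p|^2+I\Big).
\]
The choice of $m$ makes $\zeta^{\alpha-2}w^{m-2+a}=(\zeta^\alpha w^m)^{1-2/\alpha}$. So the first factor is at most $CR^2I^{1-2/\alpha}$ by H\"older's inequality. The second factor is at most $CI/\tau$, by \eqref{energy} with $u=(1,\nabla p)$, $s=m$ and $\eta=\zeta^{1+\alpha/2}$. Thus $I^{2/\alpha}\le CR^2/\tau$.
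\end{proof}

Next we absorb the factor $L_{\rho'}^b$ in \eqref{moser}.

\begin{lemma}\label{lem:absorb}
If $q>b$, then $\displaystyle L^{q-b}\le C\tau^{-d}\iint_{Q_3}w^q$.
\end{lemma}

\begin{proof}
Let $\gamma=2d/(q-b)$. Choose $\rho\in[2,3)$ at which $(3-\rho)^\gamma L_\rho$ is at least half of its supremum over $[2,3)$, and put $\rho'=(3+\rho)/2$. Then $L\le2(3-\rho)^\gamma L_\rho$ and $L_{\rho'}\le2^{\gamma+1}L_\rho$. By \eqref{moser} with $u=(1,\nabla p)$ and $s=q+2$,
\[
L_\rho^{q+2}\le C(3-\rho)^{-2d}\tau^{-d}L_\rho^{b+2}\iint_{Q_3}w^q .
\]
Hence $\big((3-\rho)^\gamma L_\rho\big)^{q-b}\le C\tau^{-d}\iint_{Q_3}w^q$.
\end{proof}

Together the two lemmas bound the gradient, and then the pressure.

\begin{proposition}\label{prop:local}
Let $Z=(\tau^{-d-\alpha/2}R^\alpha)^{1/(m-b)}$ and $\nu=2-a-b$. Then
\begin{equation}\label{local}
L\le CZ,\qquad \sup_{Q_1}p^2\le C\tau Z^{2-a},\qquad L^\nu\le C\tau^{-d}E .
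\end{equation}
\end{proposition}

\begin{proof}
The first bound is Lemma \ref{lem:absorb} with $q=m$, combined with Lemma \ref{lem:parts}. Then \eqref{moser} with $u=p$ and $s=\alpha$ gives
\[
\sup_{Q_1}|p|^\alpha\le C\tau^{-d}Z^bR^\alpha=C\tau^{\alpha/2}Z^m,
\]
which is the second. If $\nu>0$, the third is Lemma \ref{lem:absorb} with $q=2-a$. If $\nu\le0$, it holds because $L\ge1$ and $\tau^{-d}E\ge|U|$.
\end{proof}

\subsection{Estimates in terms of the data}

It remains to compare exponents. Those of \cite{HK} are
\begin{gather*}
\kappa_0=\alpha\Big(1+\frac{2-a}n\Big)-a,\qquad \kappa_1=\frac{\kappa_0}{\kappa_0-\alpha},\qquad \kappa_2=\frac{\alpha^2}{(\alpha-a)(\alpha-\alpha_*)},\\
\mu_1=1+(s-2+a)\Big(1+\frac{2\kappa_1}{\alpha-a}\Big),\qquad \mu_2=2\kappa_2(s-2+a).
\end{gather*}
We have $2\kappa_1=n\kappa_0/(m-b)$ and $n\kappa_0\ge(n+2-a)(\alpha-a)$. Therefore
\begin{equation}\label{X}
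Z^{2-a}=\tau^{-1-\frac{n+2-a}{m-b}}R^{\frac{2\alpha}{\alpha-\alpha_*}}\le X:=\tau^{-1-\frac{2\kappa_1}{\alpha-a}}R^{2\kappa_2},\qquad L\le L^{2-a}\le CX .
\end{equation}

\begin{theorem}\label{thm:p}
In each of Cases I--IV, and for every $s\ge2$,
\[
\|p(t)\|_{L^\infty(U')}\le C\tau^{-\frac{\kappa_1}{\alpha-a}}\cD^{\kappa_2},\qquad
\int_{U'}|\nabla p(t)|^s\le C\tau^{-\mu_1}\cD^{\mu_2}\cE .
\]
\end{theorem}

\begin{proof}
By \eqref{local} and \eqref{X},
\begin{equation}\label{pR}
\sup_{Q_1}|p|\le C\tau^{-\frac{\kappa_1}{\alpha-a}}R^{\kappa_2}.
\end{equation}
By \eqref{energy} with a cut-off for $(1,2)$,
\[
\int_{U'}w(t)^s\le C\tau^{-1}\iint_{Q_2}w^s\le C\tau^{-1}X^{s-2+a}E .
\]
Apply Corollary \ref{cor:data}.
\end{proof}

The first bound is \cite[Theorem 4.2]{HK}, and \eqref{pR}, valid for every $\tau\le\min\{1,t\}$, contains \cite[Theorem 4.1]{HK}. By \eqref{subst}, the second bound is at most $Ct^{-\mu_1}\cP^{\mu_2+2}\cB^{\mu_2}\cG$ in Case I and $C\cD^{\mu_2+\alpha}\cG$ otherwise. This gives \cite[Theorems 5.4 and 5.5]{HK}.

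\medskip
The remaining estimates of \cite{HK} involve a parameter $s_0\in(\frac{2n}{n+2},2)$. Put $\sigma=(2-s_0)/s_0\in(0,2/n)$ and
\begin{gather*}
s_1=\frac1{2/n-\sigma},\qquad s_2=\max\Big\{2,\frac a\sigma\Big\},\qquad s_3=1+\sigma s_1,\qquad \ell=s_2-2+a,\\
\kappa_3=\ell\Big(1+\frac{2\kappa_1}{\alpha-a}\Big),\qquad \kappa_4=1+s_1+\kappa_3s_3,\qquad \kappa_5=\kappa_2\ell .
\end{gather*}
Thus $X^\ell=\tau^{-\kappa_3}R^{2\kappa_5}$ and $s_2-b=\nu+\ell$. Since $b/s_2\le n\sigma/2=1-1/s_3$, we have $s_2-b\ge s_2/s_3>0$, and
\begin{equation}\label{exps}
s_1=\frac{ns_3}2,\qquad \frac1{s_2-b}\le\frac{s_3}2,\qquad \frac b{s_2-b}\le s_3-1 .
\end{equation}
We also set
\[
\delta=\max\Big\{0,\,1-\frac{d\ell}2\Big\}.
\]
Because $\ell\ge a$ and $\nu=2-ad$, we have $2\delta\le\max\{0,\nu\}\le s_2-b$.

\begin{theorem}\label{thm:grad}
In each of Cases I--IV,
\begin{equation}\label{grad}
\|\nabla p(t)\|_{L^\infty(U')}\le L\le C\tau^{-\kappa_4/2}\big(\cD^{2\kappa_5}\cE\big)^{s_3/2}.
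\end{equation}
\end{theorem}

\begin{proof}
We interpolate between the two bounds for $L$ in \eqref{local}. Let $\omega=(n/2+\delta)/d\in(0,1)$. Then $1-\omega\le\ell/2$, and $\nu\le2(1-a)$ because $d\ge2$. Hence $\nu(1-\omega)\le(1-a)\ell$, that is, $s_2-b\le\nu\omega+(2-a)\ell$. By \eqref{local}, \eqref{X} and Corollary \ref{cor:data},
\begin{equation}\label{key}
L^{s_2-b}\le(L^\nu)^\omega(L^{2-a})^\ell\le C(\tau^{-d}E)^\omega X^\ell\le C\tau^{-\delta-\frac n2-\kappa_3}\cD^{2\kappa_5}\cE .
\end{equation}
Using $2\delta\le s_2-b$ and \eqref{exps}, we obtain $L\le C\tau^{-1/2}\big(\tau^{-n/2-\kappa_3}\cD^{2\kappa_5}\cE\big)^{s_3/2}$. This is \eqref{grad}.
\end{proof}

By \eqref{subst}, the right-hand side of \eqref{grad} is at most $Ct^{-\kappa_4/2}\cP^{s_3(\kappa_5+1)}\cB^{s_3\kappa_5}\cG^{s_3/2}$ in Case I and $C\cD^{s_3(\kappa_5+\alpha/2)}\cG^{s_3/2}$ otherwise. This gives \cite[Theorems 5.7 and 5.8]{HK}.

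\section{Interior estimates for the time derivative}\label{sec:pt}

Equation \eqref{eq} gives $|p_t|\le Cw^{-a}|\nabla^2p|$. Hence \eqref{energy}, with $u=(1,\nabla p)$, $s=2-a$ and a cut-off for $(3,4)$, yields
\begin{equation}\label{ptL2}
\iint_{Q_3}p_t^2\le C\iint_{Q_3}w^{-2a}|\nabla^2p|^2\le\frac{CE}\tau .
\end{equation}
Let $\kappa_6=1+s_1+\kappa_3(s_3-1)$.

\begin{theorem}\label{thm:pt}
In each of Cases I--IV,
\begin{align}
\|p_t(t)\|_{L^\infty(U')}&\le C\tau^{-[\kappa_6+\delta(s_3-1)]/2}\big(\cD^{2\kappa_5}\cE\big)^{(s_3-1)/2}\cF^{1/2},\label{pt1}\\
\|p_t(t)\|_{L^\infty(U')}&\le C\tau^{-\kappa_6/2}\cD^{\kappa_5(s_3-1)}\cF^{s_3/2}.\label{pt2}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{moser} with $u=p_t$ and $s=2$, then \eqref{ptL2}, Corollary \ref{cor:data} and \eqref{exps},
\[
\sup_{Q_1}p_t^2\le C\tau^{-d}L^b\cF\le C\tau^{-d}\big(L^{s_2-b}\big)^{s_3-1}\cF .
\]
Note that $d+(n/2+\kappa_3)(s_3-1)=\kappa_6$. Inserting \eqref{key} gives \eqref{pt1}. Inserting instead $L^{s_2-b}=L^\nu L^\ell\le C\tau^{-n/2}\cF X^\ell$, which follows from \eqref{local} and \eqref{X}, gives \eqref{pt2}.
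\end{proof}

In Cases II--IV, \eqref{pt1} and \eqref{subst} give the bound $C\cD^{\kappa_9}\cG^{s_3/2}$, where $\kappa_9=(s_3-1)(\kappa_5+\alpha/2)+\alpha/2$. This gives \cite[Theorem 6.3]{HK} and the second estimate of \cite[Theorem 6.2]{HK}. The first estimate of that theorem concerns Case I and reads
\begin{equation}\label{printed}
\|p_t(t)\|_{L^\infty(U')}\le Ct^{-\kappa_6/2}\,\cP^{(s_3-1)(\kappa_5+1)+1}\,\cH^{1/2}\,\cB^{(s_3-1)\kappa_5}\,\cG_*^{s_3/2}.
\end{equation}
It follows from \eqref{pt1} and \eqref{subst} whenever $\delta=0$. This includes all $s_0$ when $a\ge4/(n+2)$, and all $a$ when $s_0\ge6/(3+a)$. For the other values, Theorem \ref{thm:pt} shows that \eqref{printed} holds after either of two changes: replace $\kappa_6$ by $\kappa_6+\delta(s_3-1)$, or replace $\cH^{1/2}$ by $\cH^{s_3/2}$. Some change is necessary.

\begin{proposition}\label{prop:example}
Estimate \eqref{printed} is false for $n=2$, $g(s)=1+s^{1/2}$, $\alpha=2$ and $s_0=12/7$.
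\end{proposition}

\begin{proof}
Here $a=1/3$, $s_1=s_3=6/5$, $s_2=2$, $\kappa_1=5/2$, $\kappa_3=4/3$ and $\kappa_6=37/15$. Let $U=B_1$, $U'=B_{1/2}$, $\Psi=0$ and $p_0(x)=r^{-1}\phi(x/r)$, where $\phi\in C_c^\infty(B_1)$, $\|\phi\|_2=1$ and $r$ is small. For each $r$, comparison with affine barriers and with translates bounds $\nabla p$, so the problem is uniformly parabolic and its solution is classical \cite{LSU}.

We have $\|p_0\|_2=1$ and $\cH\le Cr^{-4/3}$. Since $\ddt\int H(|\nabla p|)=-2\int p_t^2$,
\[
\|p(t)-p_0\|_2^2\le t\iint p_t^2\le Ctr^{-4/3}.
\]
Take $t_r=\varepsilon r^{4/3}$ with a small fixed $\varepsilon$. Then $\|p(t_r)\|_{L^2(B_r)}\ge1/2$, so $\sup_{B_r}|p(t_r)|\ge c/r$.

On the other hand, \eqref{printed} would give $|p_t|\le Ct^{-37/30}r^{-2/3}$ on $U'\times(0,1]$, and $|p(1)|\le C$ on $U'$ by Theorem \ref{thm:p}. Integrating over $(t_r,1)$, we would get
\[
\frac cr\le C+Ct_r^{-7/30}r^{-2/3}\le Cr^{-44/45},
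\]
which fails as $r\to0$.
\end{proof}

\begin{remark}
The discrepancy arises in the proof of \cite[Theorem 5.6]{HK}, where an embedding that contains a supremum in time is applied with a time integral in its place. The correct local statement follows from Lemmas \ref{lem:moser} and \ref{lem:absorb} with $q=a/\sigma$, for which $b/(q-b)=s_3-1$. For $u=\nabla p$ or $u=p_t$, it is
\[
\sup_{Q_1}|u|^2\le C\tau^{-1-s_1}\Big(\frac1\tau\iint_{Q_3}w^{a/\sigma}\Big)^{s_3-1}\iint_{Q_3}|u|^2 .
\]
Here $U$ may be replaced by any open $V$ with $U'\Subset V\subset U$. This is Theorem 5.6 and Proposition 6.1 of \cite{HK}, except for the factor $1/\tau$ in the parentheses, which matters only for short time intervals.

The factor cannot be dropped. In the example above, \eqref{local} gives $w\le Ct^{-3/2}$ on $B_{3/4}\times(t/4,t)$ for $t\le1$. By \eqref{en1}, the integral of $w^2$ over this set is then at most $Ct^{-1/2}$. Without the factor we would obtain $p_t^2\le Ct^{-23/10}r^{-4/3}$ on $U'$, which is stronger than the bound just refuted. We would also obtain $|\nabla p(t_r)|^2\le Ct_r^{-14/5}$ on $U'$. But $\sup_{B_r}|p(t_r)|\ge c/r$ and $\|p(t_r)\|_2\le1$ force $\sup_{U'}|\nabla p(t_r)|^2\ge cr^{-4}\ge ct_r^{-3}$.
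\end{remark}

\section{Interior estimates for the Hessian}\label{sec:hess}

Let $\kappa_{10}=a\kappa_4+1$ and $s_4=as_3+1$.

\begin{theorem}\label{thm:hess}
In each of Cases I--IV,
\[
\|\nabla^2p(t)\|_{L^2(U')}\le C\tau^{-\kappa_{10}/2}\big(\cD^{2\kappa_5}\cE\big)^{as_3/2}\cF^{1/2}.
\]
\end{theorem}

\begin{proof}
Let $\zeta$ be a cut-off for $(1,2)$. Use \eqref{slice} with $u=(1,\nabla p)$, $s=2-a$ and $\eta=\zeta$, and integrate its first term by parts:
\[
c\int\zeta^2w^{-2a}|\nabla^2p|^2\le C\int_{U_2}w^{2-a}+\int p_t\,\nabla\cdot(\zeta^2w^{-a}\nabla p).
\]
By continuity this holds at time $t$. The divergence is bounded by $C(\zeta^2w^{-a}|\nabla^2p|+\zeta w^{1-a})$, so Cauchy's inequality gives, at time $t$,
\[
L^{-2a}\int_{U'}|\nabla^2p|^2\le C\int_{U_2}\big(w^{2-a}+p_t^2\big)\le\frac C\tau\iint_{Q_3}\big(w^{2-a}+p_t^2\big)\le\frac{CE}{\tau^2}\le\frac{C\cF}\tau .
\]
The second step is \eqref{energy} for $u=(1,\nabla p)$ and for $u=p_t$, with a cut-off for $(2,3)$. The third step is \eqref{ptL2}. Now insert \eqref{grad}.
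\end{proof}

By \eqref{subst}, this bound is at most $Ct^{-\kappa_{10}/2}\cP^{as_3(\kappa_5+1)}\cB^{as_3\kappa_5}\cH^{1/2}\cG_*^{s_4/2}$ in Case I. In the other cases it is at most $C\cD^{\kappa_{11}}\cG^{s_4/2}$, where $\kappa_{11}=as_3(\kappa_5+\alpha/2)+\alpha/2$. This gives \cite[Theorem 7.2]{HK}, with smaller powers of $\cP$ and $\cB$ in Case I and with no dependence on $\Psi_{tt}$.

\appendix
\section{Appendix}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We use the standard energy argument, as in \cite{HI,HIKS}. Write $K=K(|\nabla p|)$. By \eqref{K} and Young's inequality,
\[
K\nabla p\cdot\nabla\bar p\ge c\big(w^{2-a}+|\nabla\bar p|^{2-a}\big)-C\big(1+|\nabla\Psi|^{2-a}\big).
\]
For $k\in\{2,\alpha\}$, testing \eqref{eq} with $|\bar p|^{k-2}\bar p$ therefore gives
\begin{equation}\label{app}
\ddt\int|\bar p|^k+c\int|\bar p|^{k-2}\big(w^{2-a}+|\nabla\bar p|^{2-a}\big)\le C\int|\bar p|^{k-2}\big(1+|\nabla\Psi|^{2-a}\big)+C\int|\Psi_t||\bar p|^{k-1}.
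\end{equation}

For $k=2$, the last integral is at most $C\|\Psi_t\|_{r_0}\|\nabla\bar p\|_{2-a}$ by Sobolev's inequality, and Young's inequality gives \eqref{en1}. Since $\bar p_t=0$ on $\Gamma$,
\[
\ddt\int H(|\nabla p|)=-2\int p_t(p_t-\Psi_t)+2\int K\nabla p\cdot\nabla\Psi_t\le\int K|\nabla p|^2+CG_2,
\]
which gives \eqref{en2}.

Now let $k=\alpha$. Because $\alpha\ge\alpha_*$, Sobolev's inequality for $|\bar p|^{(\alpha-a)/(2-a)}\in W_0^{1,2-a}(U)$ gives $\|\bar p\|_\alpha^{\alpha-a}\le C\int|\bar p|^{\alpha-2}|\nabla\bar p|^{2-a}$. By H\"older's inequality, the right-hand side of \eqref{app} is at most
\[
C\|\bar p\|_\alpha^{\alpha-2}\big(1+\|\nabla\Psi\|_m^{2-a}\big)+C\|\bar p\|_\alpha^{\alpha-1}\|\Psi_t\|_\alpha .
\]
With $y=\|\bar p\|_\alpha^\alpha$ and $\vartheta=1-a/\alpha$, Young's inequality then yields
\[
y'\le-c_0y^\vartheta+C_0\big(1+A(\alpha,t)\big).
\]
Part (i) follows, since $y$ decreases whenever the right-hand side is negative.

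For (ii) and (iii), suppose that $h(t)\ge1+A(\alpha,t)$ for large $t$, and that $z=[(C_0+2)h/c_0]^{1/\vartheta}$ satisfies $z'\ge-h$ for large $t$. Then $(y-z)'\le-h\le-1$ wherever $y\ge z$, so $y\le z$ for large $t$. For (ii), take $h=2+A(\alpha)$. For (iii), take
\[
h=A(\alpha,t)+h_0,\qquad h_0=\big[C_1(1+\beta(\alpha))\big]^{\frac{\alpha-a}{\alpha-2a}}.
\]
If the constant $C_1\ge1$ is large enough, then for large $t$,
\[
z'\ge-C_1(1+\beta(\alpha))h^{\frac a{\alpha-a}}=-h_0^{\frac{\alpha-2a}{\alpha-a}}h^{\frac a{\alpha-a}}\ge-h .
\]
In both cases $\|\bar p(t)\|_\alpha\le Ch^{1/(\alpha-a)}$ for large $t$, as claimed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ant} C.~A. Antonini, \emph{Schauder estimates for quasilinear parabolic equations with general Orlicz growth}, arXiv:2610.27426.

\bibitem{ABHI} E.~Aulisa, L.~Bloshanskaya, L.~Hoang and A.~Ibragimov, \emph{Analysis of generalized Forchheimer flows of compressible fluids in porous media}, J. Math. Phys. 50 (2009), 103102.

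\bibitem{BDGLS} V.~B\"ogelein, F.~Duzaar, U.~Gianazza, N.~Liao and C.~Scheven, \emph{H\"older continuity of the gradient of solutions to doubly non-linear parabolic equations}, arXiv:2305.08539.

\bibitem{Choe} H.~J. Choe, \emph{H\"older regularity for the gradient of solutions of certain singular parabolic systems}, Comm. Partial Differential Equations 16 (1991), 1709--1732.

\bibitem{DiB} E.~DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, New York, 1993.

\bibitem{DF} E.~DiBenedetto and A.~Friedman, \emph{Regularity of solutions of nonlinear degenerate parabolic systems}, J. Reine Angew. Math. 349 (1984), 83--128.

\bibitem{HI} L.~Hoang and A.~Ibragimov, \emph{Structural stability of generalized Forchheimer equations for compressible fluids in porous media}, Nonlinearity 24 (2011), 1--41.

\bibitem{HIKS} L.~Hoang, A.~Ibragimov, T.~Kieu and Z.~Sobol, \emph{Stability of solutions to generalized Forchheimer equations of any degree}, J. Math. Sci. 210 (2015), 476--544.

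\bibitem{HK} L.~T. Hoang and T.~T. Kieu, \emph{Interior estimates for generalized Forchheimer flows of slightly compressible fluids}, arXiv:1404.6517. Statements and their numbers refer to the arXiv text.

\bibitem{HKP} L.~T. Hoang, T.~T. Kieu and T.~V. Phan, \emph{Properties of generalized Forchheimer flows in porous media}, arXiv:1405.6964.

\bibitem{KK} H.~Kim and S.~Kim, \emph{Time derivative estimates for degenerate and singular parabolic equations}, arXiv:2612.47013.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Uraltseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{LLYZ} S.-C. Lee, Y.~Lian, H.~Yun and K.~Zhang, \emph{Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity}, arXiv:2503.04384.

\bibitem{Moser} J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

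\bibitem{Tsu} S.~Tsubouchi, \emph{Gradient continuity for the parabolic $(1,p)$-Laplace equation under the subcritical case}, arXiv:2402.04951.

\end{thebibliography}

\end{document}
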